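\documentclass[12pt,a4paper]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\bc}{{\mathbf{c}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\Etil}{\widetilde{E}}
\newcommand{\gfrak}{{\mathfrak g}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\kow}{{\varDelta}}
\newcommand{\kowbar}{\overline{\varDelta}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\ot}{\otimes}
\newcommand{\qfield}{\mathbb{K}}
\newcommand{\scrU}{\mathscr{U}}
\newcommand{\Upoly}{U^{\mathrm{poly}}}
\newcommand{\vep}{\varepsilon}

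\title[Shortness of the star product by a degree count]{Shortness of the star product for quantum symmetric pairs by a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolb and Yakimov showed that the Letzter map of a quantum symmetric pair induces a short star product. We derive their theorem, for all generalized Satake diagrams of Kac--Moody type, from a count of letters in the ordinary triangular decomposition of the quantum group. The argument needs no quantum nilradicals, no Heisenberg double and no formula for the star product, and it never looks at the generators of the coideal subalgebra. A separate short calculation proves the main applications of the theorem: the fundamental lemma, the existence of the anti-automorphism $\sigma_\tau$, and the formula for the tensor quasi $K$-matrix. It also yields a second proof of shortness.
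\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Short star products}
Let $A=\bigoplus_{n\in\N}A_n$ be a graded algebra. A second associative product $\ast$ on $A$ is a star product if $a\ast b-ab$ involves only degrees below $m+n$ whenever $a\in A_m$ and $b\in A_n$. It is short if, in addition, no degree below $|m-n|$ occurs in $a\ast b$. This truncation condition was found by Beem, Peelaers and Rastelli \cite{BPR17}, and Etingof and Stryker \cite{ES20} built a general theory of it for commutative $A$. Kolb and Yakimov \cite{KY26} discovered that quantum symmetric pairs supply a large family of noncommutative examples.

\subsection{Quantum symmetric pairs}
Let $U$ be the quantized enveloping algebra of a symmetrizable Kac--Moody algebra, with generators $E_i,F_i,K_i^{\pm1}$ for $i\in I$. A generalized Satake diagram $(X,\tau)$ and a family of parameters $\bc$ determine a right coideal subalgebra $\cB_\bc\subset U$, see \cite{Let99}, \cite{Kol14}, \cite{RV20}. It is generated by a Hopf subalgebra $\cH$ and elements $B_i$ for $i\in I\setminus X$. Replacing each $B_i$ by $F_i$ produces the quantum horospherical subalgebra $\cA$, which is graded by the number of these $F_i$. Both algebras lie in a subalgebra $\Upoly\subset U$ which has a natural projection $\psi:\Upoly\to\cA$. By \cite{KY21} the restriction of $\psi$ to $\cB_\bc$, known as the Letzter map, is bijective, and
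\begin{align}\label{eq:star}
  a\ast b=\psi\big(\psi^{-1}(a)\,\psi^{-1}(b)\big)\qquad\mbox{for $a,b\in\cA$}
\end{align}
is a star product. The main theorem of \cite{KY26}, stated there as Theorem B, says that this star product is short.

The only earlier proof known to us is the one in \cite{KY26}. It treats two cases by different methods. For $m\le n$ it relies on the explicit formula for $F_i\ast a$ from \cite[Lemma 3.3]{KY21}. For $m\ge n$ it passes to a quotient of $\Upoly$, the horospherical Heisenberg double, and decomposes this quotient into quantum nilradicals by means of Radford's biproduct. An induction involving two gradings of $\Upoly$ shows that the image of $\cB_\bc$ in the quotient is graded, and the bound is then read off from the action on a Fock space.

\subsection{Goal}
Our aim is to prove the theorem without this apparatus. The quotient is needed in \cite{KY26} because $\cB_\bc$ itself is not homogeneous for the grading used there. We observe that this difficulty disappears if
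\begin{align*}
  F_i,\qquad E_iK_i^{-1}\qquad\mbox{\emph{and}}\qquad K_i^{-1}\qquad\qquad(i\in I\setminus X)
\end{align*}
are all given degree one in the ordinary triangular decomposition. The resulting \emph{total degree} of a monomial is displayed by a single term of its coproduct. Hence every right coideal in $\Upoly$ is graded, and $\psi^{-1}(a)$ has total degree $m$ for all $a\in\cA_m$. One count then gives the cases $m\le n$ and $m\ge n$ together, as well as the parity of the degrees that occur.

The homogeneity of one-sided coideals goes back to Letzter \cite[Lemmas 1.1 and 1.3]{Let02}, and we include the few lines needed for our version of it. From \cite{KY26} we retain the idea of combining a homogeneity statement with a count of raising and lowering operators. Our contribution to this proof is the choice of degree, which makes all other steps unnecessary.

\subsection{Results}
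The main result involves nothing about $\cB_\bc$ except the coideal property and the bijectivity required to write down \eqref{eq:star}.

\medskip

\noindent{\bf Theorem A.} [Theorem \ref{thm:short}] \textit{Let $\cB\subset\Upoly$ be a right coideal subalgebra of $U$ which $\psi$ maps bijectively onto $\cA$, for instance $\cB=\cB_\bc$. Then \eqref{eq:star} is a star product, and
\begin{align*}
  \cA_m\ast\cA_n\subseteq\bigoplus_{e=0}^{\min(m,n)}\cA_{m+n-2e}\qquad\mbox{for all $m,n\in\N$.}
\end{align*}
In particular, the star product is short and $\mathbb{Z}/2$-equivariant.}

\medskip

The applications given in \cite[Sections 4 and 5]{KY26} also admit brief proofs, and these turn out not to depend on shortness. Let $\sigma$ be the anti-automorphism of $U$ which fixes all $E_i$ and $F_i$, and put $s=\sigma\circ\tau$.

\subsubsection{The fundamental lemma}
Let $T_{w_X}$ be the Lusztig automorphism for the longest element attached to $X$, and let $R_i$ be the right skew derivation defined by \eqref{eq:LR}.

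\medskip

\noindent{\bf Theorem B.} [Proposition \ref{prop:fund}] \textit{The element $R_i(T_{w_X}(E_i))$ is fixed by $s$ for all $i\in I\setminus X$.}

\medskip

Balagovi\'c and Kolb proved this in finite type, and up to a sign in general, and stated it as \cite[Conjecture 2.7]{BK15}. The conjecture was settled with canonical bases in \cite[Theorem 4.1]{BW21} and with star products in \cite[Section 4.5]{KY26}. We obtain it by applying one anti-automorphism to the commutator of $T_{w_X}(E_i)$ and $F_i$.

\subsubsection{The anti-automorphism $\sigma_\tau$ and the quasi $K$-matrix}
Let $\Theta$ be the quasi $R$-matrix of $U$ and put $\Theta^B=(\psi^{-1}\ot\id)(\Theta)$.

\medskip

\noindent{\bf Theorem C.} [Theorems \ref{thm:anti}, \ref{thm:quasiK}] \textit{The map $\sigma_\tau=\psi^{-1}\circ s\circ\psi$ is an anti-automorphism of $\cB_\bc$, and
$\kow(\sigma_\tau(b))\cdot\Theta^B=\Theta^B\cdot(\sigma_\tau\ot s)(\kow(b))$ for all $b\in\cB_\bc$.}

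\medskip

These statements are \cite[Theorems D and F]{KY26}. The quasi $K$-matrix originates in \cite{BW18} and was constructed in general in \cite{BK19}, \cite{AV22}. The map $\sigma_\tau$ is due to Wang and Zhang \cite{WZ23}, and for $X=\emptyset$ the formula for $\Theta^B$ appeared in \cite{KY20}. Our proof compares the two ways of applying a left and a right skew derivation to $\Theta^B$. Such a comparison serves in \cite[Section 6]{BK19} to show that the recursion for the ordinary quasi $K$-matrix can be solved. Here the left recursion is almost immediate, and the comparison converts it into the right one. As a by-product we get a second proof of shortness, in which no homogeneity of $\cB_\bc$ is used, see Remark \ref{rem:second}.

\subsection{Organization}
Section \ref{sec:letzter} contains the definitions needed to state Theorem A. The whole proof of that theorem is Section \ref{sec:short}, and a reader interested only in shortness may stop there. Theorems B and C are proved in Section \ref{sec:quasiK}. No result of \cite{KY26} is used.

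%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Letzter map}\label{sec:letzter}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
This section fixes the setting, which is that of \cite{KY21} and \cite{KY26}.

\subsection{Quantized enveloping algebras}
Let $\gfrak$ be a symmetrizable Kac--Moody algebra with Cartan matrix $(a_{ij})_{i,j\in I}$, simple roots $\alpha_i$, root lattice $Q$ and symmetric form $(\alpha_i,\alpha_j)=d_ia_{ij}$. Put $\N=\{0,1,2,\dots\}$ and $Q^+=\sum_i\N\alpha_i$. We work over $\qfield=k(q)$, where $k$ has characteristic zero, and write $q_i=q^{d_i}$. Let $U=U_q([\gfrak,\gfrak])$ be the Hopf algebra generated by $E_i,F_i$ and $K_\nu$ for $i\in I$, $\nu\in Q$, with $K_i=K_{\alpha_i}$ and counit $\vep$, see \cite[3.1]{Lus94}. We refer to its usual $Q$-grading as the grading by weight. In terms of $\Etil_i=E_iK_i^{-1}$ one has
\begin{gather}
  \kow(F_i)=F_i\ot K_i^{-1}+1\ot F_i,\quad
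  \kow(\Etil_i)=\Etil_i\ot K_i^{-1}+1\ot\Etil_i,\quad
  \kow(K_\nu)=K_\nu\ot K_\nu,\label{eq:kow}\\
  q^{-(\alpha_i,\alpha_j)}\Etil_iF_j-F_j\Etil_i=\delta_{ij}\,\frac{1-K_i^{-2}}{q_i-q_i^{-1}}.\label{eq:EF}
\end{gather}
Let $U^-$, $U^0$, $U^+$ and $G^+$ be the subalgebras generated by all $F_i$, all $K_\nu$, all $E_i$ and all $\Etil_i$, respectively. Multiplication gives the triangular decomposition
\begin{align}\label{eq:triang}
  U^-\ot U^0\ot G^+\cong U.
\end{align}

\subsection{Quantum symmetric pairs and the projection $\psi$}
Let $(X,\tau)$ be a generalized Satake diagram \cite{RV20}. Thus $X\subset I$ is of finite type, with longest Weyl group element $w_X$, and $\tau$ is an involutive diagram automorphism with $\alpha_{\tau(j)}=-w_X(\alpha_j)$ for $j\in X$. Moreover, there are no $i\in I\setminus X$ and $j\in X$ with $\tau(i)=i$, $a_{ji}=-1$ and $w_X(\alpha_i)=\alpha_i+\alpha_j$. Let $Q^\theta$ be the sublattice of $Q$ fixed by the involution $\theta=-w_X\circ\tau$. It contains $\alpha_j$ for all $j\in X$. Choose $c_i\in\qfield^\times$ for $i\in I\setminus X$, with $c_i=c_{\tau(i)}$ whenever $(\alpha_i,\theta(\alpha_i))=0$, and put
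\begin{align*}
  B_i=F_i-c_iT_{w_X}(E_{\tau(i)})K_i^{-1}\qquad\mbox{for $i\in I\setminus X$.}
\end{align*}
Here $T_{w_X}$ is formed from the automorphisms $T''_{j,1}$ of \cite[37.1]{Lus94}. We need the following subalgebras of $U$:
\begin{align*}
  \cH&=\langle E_j,F_j,K_\nu\,|\,j\in X,\ \nu\in Q^\theta\rangle,&
  \cB_\bc&=\langle\cH,B_i\,|\,i\in I\setminus X\rangle,\\
  \cA&=\langle\cH,F_i\,|\,i\in I\setminus X\rangle,&
  \Upoly&=\langle\cA,\Etil_i,K_i^{-1}\,|\,i\in I\setminus X\rangle.
\end{align*}
Let $\cJ\subset\Upoly$ be the left ideal generated by $K_i^{-1}$ and $\ad_r(\cH)(\Etil_i)$ for $i\in I\setminus X$, where $\ad_r$ is the right adjoint action. The product \eqref{eq:star} is defined on the basis of the following known facts.

\begin{prop}[{\cite[Proposition 5.2]{Kol14}, \cite[Section 2.5]{KY21}}]\label{prop:known}
One has $\Upoly=\cA\oplus\cJ$. Let $\psi:\Upoly\to\cA$ be the projection with kernel $\cJ$. The algebra $\cB_\bc$ lies in $\Upoly$ and satisfies $\kow(\cB_\bc)\subset\cB_\bc\ot U$, and $\psi$ restricts to an isomorphism of $\cH$-bimodules $\cB_\bc\to\cA$ with $\psi(B_i)=F_i$.
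\end{prop}

For $\mu=\sum_{i\in I}n_i\alpha_i\in Q$ put $|\mu|=\sum_{i\in I\setminus X}n_i$. The graded component $\cA_n$ is the span of the elements of $\cA$ whose weight $\mu$ satisfies $|\mu|=-n$. It is zero for $n<0$. As $|\theta(\mu)|=-|\mu|$, the function $|\cdot|$ vanishes on $Q^\theta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Shortness of the star product}\label{sec:short}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We define the total degree, check that both $\psi$ and right coideals respect it, and deduce Theorem A.

\subsection{The total degree}
An \emph{ordered monomial} is a product
\begin{align}\label{eq:monomial}
  u=yK_{-\nu}x\qquad\mbox{with $\nu\in Q^\theta+Q^+$,}
\end{align}
where $y$ is a word in the $F_i$ and $x$ is a word in the $\Etil_i$, with $i$ ranging over $I$. If $y$ has weight $-\alpha$ and $x$ has weight $\beta$, then we say that $u$ has \emph{type} $(f,l,e)=(|\alpha|,|\nu|,|\beta|)\in\N^3$ and \emph{total degree} $f+l+e$. Relation \eqref{eq:EF} shows that the ordered monomials span $\Upoly$. Let $\Upoly(m)$ be the span of those of total degree $m$. By \eqref{eq:triang} we get a vector space grading
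$\Upoly=\bigoplus_{m\in\N}\Upoly(m)$.

\begin{lem}\label{lem:count}
Let $u$ be an ordered monomial of type $(f,l,e)$ and let $b\in\cA_n$. Then $\psi(ub)\in\cA_{f+n-e}$, and $\psi(ub)=0$ unless $l=0$ and $e\le n$. In particular, $\psi(\Upoly(m))\subseteq\cA_m$.
\end{lem}
\begin{proof}
The left ideal $\cJ$ is generated by weight vectors, so $\psi$ is left $\cA$-linear and preserves weights. For $u$ as in \eqref{eq:monomial} this gives
\begin{align*}
  \psi(ub)=y\,\psi(K_{-\nu}xb)\in\cA_f\,\cA_{n-e},
\end{align*}
and the right hand side is zero if $e>n$. If $l>0$, then $\nu-\alpha_i\in Q^\theta+Q^+$ for some $i\in I\setminus X$. Moving the factor $K_i^{-1}$ to the right, we find $ub\in\Upoly K_i^{-1}\subseteq\cJ$. The last claim is the case $b=1$.
\end{proof}

The next lemma is a right-handed variant of \cite[Lemma 1.3]{Let02}.

\begin{lem}\label{lem:graded}
Let $\cB\subset\Upoly$ be a subspace with $\kow(\cB)\subset\cB\ot U$. Then $\cB$ is graded by total degree.
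\end{lem}
\begin{proof}
Use \eqref{eq:triang} to define linear forms $\xi_m$ on $U$ by $\xi_m(yK_{-\nu}x)=\delta_{m,|\nu|}\,\vep(y)\vep(x)$ for $y\in U^-$, $\nu\in Q$, $x\in G^+$. Expand the coproduct of the monomial \eqref{eq:monomial} by \eqref{eq:kow}. In each term the second tensor factor is a scalar multiple of some $y'K_{-\nu'}x'$, where $y'$ and $x'$ are subwords of $y$ and $x$. Both subwords are empty in exactly one term, namely in $u\ot K_{-\alpha-\nu-\beta}$. Therefore $(\id\ot\xi_m)\circ\kow$ is the projection of $\Upoly$ onto its component $\Upoly(m)$. This map preserves $\cB$ by assumption.
\end{proof}

\subsection{The degree count}
In the following theorem $\psi^{-1}$ denotes the inverse of $\psi|_\cB$.

\begin{thm}\label{thm:short}
Let $\cB\subset\Upoly$ be a right coideal subalgebra of $U$ such that $\psi|_\cB:\cB\to\cA$ is bijective, and define $\ast$ by \eqref{eq:star}. Then
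\begin{align*}
  a\ast b\in ab+\bigoplus_{e=1}^{\min(m,n)}\cA_{m+n-2e}\qquad\mbox{for all $a\in\cA_m$, $b\in\cA_n$.}
\end{align*}
In particular, the star product attached to $\cB_\bc$ is short.
\end{thm}
\begin{proof}
Put $u=\psi^{-1}(a)$. The component of $u$ in $\Upoly(m)$ lies in $\cB$ by Lemma \ref{lem:graded}, and $\psi$ maps it to $a$ by Lemma \ref{lem:count}. Hence it equals $u$. As $\psi^{-1}(b)-b$ belongs to the left ideal $\cJ$, we have $a\ast b=\psi(ub)$.

Write $u$ as a linear combination of ordered monomials of total degree $m$. By Lemma \ref{lem:count}, only those of type $(m-e,0,e)$ with $0\le e\le\min(m,n)$ contribute to $\psi(ub)$, and their contribution lies in $\cA_{m+n-2e}$. The terms of type $(m,0,0)$ belong to $\cA$ and add up to $\psi(u)=a$, so they contribute $ab$. Finally, $m+n-2\min(m,n)=|m-n|$, and $\cB_\bc$ satisfies the hypotheses by Proposition \ref{prop:known}.
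\end{proof}

\begin{rema}
The role of the degree of $K_i^{-1}$ can be seen for $\gfrak=\mathfrak{sl}_2$ and $X=\emptyset$. With $B=F-c\Etil$ and $t=cq^2/(q-q^{-1})$, relation \eqref{eq:EF} gives
\begin{align*}
  \psi^{-1}(F^2)=B^2+t=F^2-c(1+q^2)F\Etil+c^2\Etil^2+tK^{-2}.
\end{align*}
The passage to the Heisenberg double in \cite{KY26} makes this element homogeneous by deleting the last term. For the total degree it is homogeneous as it stands. In general, the horospherical Heisenberg double is the quotient of $\Upoly$ by the span of the monomials with $l>0$, so that \cite[Theorem A]{KY26} follows from Lemma \ref{lem:graded}.
\end{rema}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The anti-automorphism $\sigma_\tau$ and the quasi $K$-matrix}\label{sec:quasiK}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We return to $\cB_\bc$ and prove Theorems B and C. The only statement needed from Section \ref{sec:short} is the case $b=1$ of Lemma \ref{lem:count}.

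\subsection{Skew derivations and the quasi $R$-matrix}
Let $\sigma$ be the anti-automorphism of $U$ which fixes $E_i$ and $F_i$, and let $\omega$ be the automorphism which interchanges them. Both send $K_i$ to $K_i^{-1}$. The involutive anti-automorphism $s=\sigma\circ\tau$ preserves $\cH$ and each $\cA_n$. Define linear maps $L_i,R_i:U^+\to U^+$ by
\begin{align}\label{eq:LR}
  xF_i-F_ix=K_i^{-1}L_i(x)-R_i(x)K_i.
\end{align}
Up to the factor $-(q_i-q_i^{-1})^{-1}$ these are Lusztig's skew derivations. We use their standard properties, see \cite[1.2.13--1.2.15, 3.1.6]{Lus94}. One has
\begin{equation}\label{eq:Leibniz}
\begin{aligned}
  L_i(xx')&=L_i(x)x'+K_ixK_i^{-1}L_i(x'),\\
  R_i(xx')&=R_i(x)K_ix'K_i^{-1}+xR_i(x'),
\end{aligned}
\end{equation}
as well as $L_iR_j=R_jL_i$ and $L_i\circ s=s\circ R_{\tau(i)}$. Only the scalars are annihilated by all $L_i$. Moreover,
\begin{align}\label{eq:Rkow}
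  (\id\ot R_j)(\kow(x))=\kow(R_j(x))(K_j\ot1)\qquad\mbox{for all $x\in U^+$,}
\end{align}
since this holds for the generators and passes to products by \eqref{eq:Leibniz}.

We calculate in the completion $\scrU=\prod_{\mu\in Q^+}U\ot U^-U^0U^+_\mu$ of $U\ot U$. This algebra acts on tensor products of modules in category $\mathcal O$, so identities in $\scrU$ imply the corresponding identities of operators. On the subalgebra $\scrU^+=\prod_{\mu\in Q^+}U\ot U^+_\mu$ we let $L_i$ and $R_i$ act through the second tensor factor. Formulas \eqref{eq:LR} and \eqref{eq:Leibniz} then hold on $\scrU^+$ with $F_i$ and $K_i$ replaced by $1\ot F_i$ and $\kappa_i=1\ot K_i$.

The quasi $R$-matrix $\Theta\in\scrU^+$ is the canonical element of the nondegenerate pairing between $U^-$ and $U^+$. The pairing is invariant under $s$, so that $(s\ot s)(\Theta)=\Theta$. The homomorphism $\kowbar=(s\ot s)\circ\kow\circ s$ sends $E_i$ to $E_i\ot1+K_i^{-1}\ot E_i$ and $F_i$ to $F_i\ot K_i+1\ot F_i$, and
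\begin{align}\label{eq:Theta}
  \kow(u)\,\Theta=\Theta\,\kowbar(u)\qquad\mbox{for all $u\in U$,}
\end{align}
see \cite[1.2.8, 4.1.2]{Lus94}, \cite[7.1]{Jan96}. Comparing the case $u=F_i$ with \eqref{eq:LR} gives
\begin{align}\label{eq:LRTheta}
  L_i(\Theta)=(F_i\ot1)\,\Theta,\qquad R_i(\Theta)=\Theta\,(F_i\ot1).
\end{align}

\subsection{The fundamental lemma}
Write $T=T_{w_X}$ and let $\chi:Q\to\qfield^\times$ be the character with $\chi(\alpha_i)=-q_i$. For $u\in U$ of weight $\mu$ and for $j\in X$ one has
\begin{align}\label{eq:T}
  T\sigma T=\sigma,\qquad \omega T\omega(u)=\chi(w_X\mu-\mu)\,T(u),\qquad T(F_j)=-K_{\tau(j)}^{-1}E_{\tau(j)}.
\end{align}
The first two formulas result from applying \cite[37.2.4]{Lus94} along a reduced expression of $w_X$. For the third see \cite[Lemma 3.4]{Kol14}.

\begin{prop}\label{prop:fund}
For each $i\in I\setminus X$ the element $z=R_i(T(E_i))$ satisfies $s(z)=z$.
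\end{prop}
\begin{proof}
The weight $\gamma=w_X\alpha_i-\alpha_i$ of $z$ is a sum of simple roots from $X$, so $\tau(\gamma)=-w_X\gamma=\gamma$. Since $w_X$ is an isometry, $(\gamma,\gamma)/2=-(\alpha_i,\gamma)$. Put $t=\chi(\gamma)^{-1}$ and consider the anti-automorphism $\phi=T\sigma\omega$. By \eqref{eq:T} we have $\phi(F_i)=T(E_i)$ and $\phi(T(E_i))=tF_i$. Hence the commutator
\begin{align*}
  C=T(E_i)F_i-F_iT(E_i)=K_i^{-1}z'-zK_i,\qquad\mbox{where $z'=L_i(T(E_i))$,}
\end{align*}
satisfies $\phi(C)=tC$. Next, $\phi(K_i)=K_{\alpha_i+\gamma}$ and $\phi(E_j)=-K_{\tau(j)}^{-1}E_{\tau(j)}$ for $j\in X$. Apply $\phi$ to a word $x=E_{j_1}\cdots E_{j_n}$ of weight $\gamma$ and collect the factors from $U^0$ on the left, as is done in \cite[Section 4.5]{KY26}. The result is
\begin{align*}
  \phi(x)=(-1)^nq^{\sum_{a<b}(\alpha_{j_a},\alpha_{j_b})}K_{-\gamma}\,s(x)=t\,q^{(\gamma,\gamma)/2}K_{-\gamma}\,s(x).
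\end{align*}
Therefore $\phi(zK_i)=t\,q^{-(\alpha_i,\gamma)}K_i\,s(z)=t\,s(z)K_i$, whereas $\phi(K_i^{-1}z')\in U^+K_{-\alpha_i-2\gamma}$. The components of $\phi(C)=tC$ in $U^+K_i$ now give $s(z)=z$.
\end{proof}

\subsection{Two recursions for $\Theta^B$}
For $i\in I\setminus X$ write $B_i=F_i+K_i^{-1}v_i$, so that $v_i\in U^+_{-\theta(\alpha_i)}$ is a scalar multiple of $T(E_{\tau(i)})$. For $i\in X$ put $B_i=F_i$ and $v_i=0$. For all $i\in I$ define
\begin{gather*}
  N_i=(K_i^{-1}\ot1)\big(\kow(v_i)-v_i\ot1\big),\\
  A_i=B_i\ot1+N_i,\qquad A_i'=B_i\ot1+(s\ot s)(N_{\tau(i)}).
\end{gather*}
Directly from these definitions we get
\begin{align}\label{eq:A}
  A_i=F_i\ot1+(K_i^{-1}\ot1)\kow(v_i),\qquad \kow(B_i)=1\ot F_i+\kappa_i^{-1}A_i.
\end{align}
The element $v_i$ is obtained from $E_{\tau(i)}$ by the left adjoint action of the $E_j$ with $j\in X$, and $K_i^{-1}K_{\tau(i)}\in\cH$. This yields the standard formula behind the coideal property, see the proof of \cite[Proposition 5.2]{Kol14}:
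\begin{align}\label{eq:N}
  N_i\in\sum_{\mu}\cH\ot U^+_\mu,\qquad\mbox{where $\mu$ runs over $\alpha_{\tau(i)}+\textstyle\sum_{j\in X}\N\alpha_j$.}
\end{align}
The element $\Theta^B=(\psi^{-1}\ot\id)(\Theta)$ has constant term $1\ot1$ and is hence invertible in $\scrU^+$. As $\psi^{-1}$ is a map of $\cH$-bimodules, \eqref{eq:Theta} implies
\begin{align}\label{eq:ThetaBH}
  \kow(h)\,\Theta^B=\Theta^B\,\kowbar(h)\qquad\mbox{for all $h\in\cH$.}
\end{align}

\begin{lem}\label{lem:left}
For all $i\in I$ one has $L_i(\Theta^B)=A_i\,\Theta^B$.
\end{lem}
\begin{proof}
The first tensor factors of both sides lie in $\cB_\bc$, so we may compare their images under $\psi\ot\id$. The left hand side gives $(F_i\ot1)\Theta$ by \eqref{eq:LRTheta}. Since $\cJ$ is a left ideal, the right hand side has the same image as
\begin{align*}
  A_i\,\Theta=(F_i\ot1)\,\Theta+(K_i^{-1}\ot1)\,\Theta\,\kowbar(v_i),
\end{align*}
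where we used \eqref{eq:A} and \eqref{eq:Theta}. The last summand vanishes for $i\in X$. For $i\notin X$ its first tensor factors lie in the spaces $U^-K_{-\nu}G^+_\beta$ with $\nu=\alpha_i+\theta(\alpha_i)+2\gamma$, where $\beta,\gamma\in Q^+$ and $\beta+\gamma=-\theta(\alpha_i)$. These spaces are spanned by ordered monomials of type $(f,2|\gamma|,|\beta|)$ with $|\beta|+|\gamma|=1$, which $\psi$ annihilates by Lemma \ref{lem:count}.
\end{proof}

\begin{lem}\label{lem:right}
For all $j\in I$ one has $R_j(\Theta^B)=\Theta^BA'_j$.
\end{lem}
\begin{proof}
For $i\in I$ put $Z_{ij}=K_i^{-1}R_j(v_i)K_j$. Equation \eqref{eq:Rkow} gives
\begin{align}\label{eq:Z}
  \kappa_i^{-1}R_j(N_i)\,\kappa_j=\kow(Z_{ij}).
\end{align}
By \eqref{eq:N} we have $Z_{ij}=0$ unless $j=\tau(i)\notin X$. In that case $Z_{ij}$ lies in $\cH$, and it is fixed by $s$ by Proposition \ref{prop:fund}. Thus $Z_{ij}\in\cH$ and $s(Z_{\tau(j)\tau(i)})=Z_{ij}$ for all $i,j$. Applying $s\ot s$ to \eqref{eq:Z} for the pair $(\tau(j),\tau(i))$ we obtain
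\begin{align}\label{eq:LA}
  \kappa_i^{-1}L_i(A'_j)\,\kappa_j=\kowbar(Z_{ij}).
\end{align}

Now define $Y\in\scrU^+$ by $R_j(\Theta^B)=\Theta^BY$. Lemma \ref{lem:left} and \eqref{eq:Leibniz} give
\begin{align*}
  L_iR_j(\Theta^B)&=A_i\Theta^BY+\kappa_i\Theta^B\kappa_i^{-1}L_i(Y),\\
  R_jL_i(\Theta^B)&=A_i\Theta^BY+R_j(N_i)\,\kappa_j\Theta^B\kappa_j^{-1}.
\end{align*}
The left hand sides agree. By \eqref{eq:Z} and \eqref{eq:ThetaBH} it follows that
\begin{align*}
  \kappa_i^{-1}L_i(Y)\,\kappa_j=(\Theta^B)^{-1}\kow(Z_{ij})\,\Theta^B=\kowbar(Z_{ij}).
\end{align*}
In view of \eqref{eq:LA}, the difference $Y-A'_j$ is annihilated by all $L_i$ and hence equals its constant term. By \eqref{eq:LRTheta} and \eqref{eq:N}, both $Y$ and $A'_j$ have constant term $B_j\ot1$. Therefore $Y=A'_j$.
\end{proof}

\subsection{Consequences of the recursions}
For $i\in I\setminus X$ and $a\in\cA$ put $\mu^L_i(a)=F_i\ast a-F_ia$ and $\mu^R_i(a)=a\ast F_i-aF_i$. Apply $\psi\ot\id$ to Lemmas \ref{lem:left} and \ref{lem:right}. Using \eqref{eq:LRTheta} and \eqref{eq:N} we find
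\begin{align}\label{eq:mu}
  (\mu^L_i\ot\id)(\Theta)=-N_i\,\Theta,\qquad (\mu^R_{\tau(i)}\ot\id)(\Theta)=-\Theta\,(s\ot s)(N_i).
\end{align}
These are the formulas of \cite[Theorem G]{KY26}.

\begin{thm}\label{thm:anti}
The map $s$ is an anti-automorphism of $(\cA,\ast)$. Hence $\sigma_\tau=\psi^{-1}\circ s\circ\psi$ is an anti-automorphism of $\cB_\bc$. It agrees with $s$ on $\cH$ and sends $B_i$ to $B_{\tau(i)}$.
\end{thm}
\begin{proof}
The map $s\ot s$ fixes $\Theta$ and interchanges the right hand sides in \eqref{eq:mu}. As $\Theta$ is the canonical element of a nondegenerate pairing, we get $s\circ\mu^L_i=\mu^R_{\tau(i)}\circ s$ on $U^-$. This identity extends to $\cA=U^-\cH$, because $\mu^L_i$ is right $\cH$-linear and $\mu^R_{\tau(i)}$ is left $\cH$-linear. Thus $s(b\ast a)=s(a)\ast s(b)$ holds for $b=F_i$ and all $a\in\cA$. It also holds for $b\in\cH$, where both products are undeformed. These elements $b$ generate $(\cA,\ast)$.
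\end{proof}

\begin{thm}\label{thm:quasiK}
For all $b\in\cB_\bc$ one has $\kow(\sigma_\tau(b))\cdot\Theta^B=\Theta^B\cdot(\sigma_\tau\ot s)(\kow(b))$ in $\scrU$.
\end{thm}
\begin{proof}
The elements $b$ which satisfy the identity form a subalgebra, and this subalgebra contains $\cH$ by \eqref{eq:ThetaBH}. Insert Lemmas \ref{lem:left} and \ref{lem:right} into \eqref{eq:LR} to get
\begin{align*}
  (1\ot F_i+\kappa_i^{-1}A_i)\,\Theta^B=\Theta^B\,(1\ot F_i+A'_i\kappa_i).
\end{align*}
By \eqref{eq:A} and the relation $(\sigma_\tau\ot s)(A_{\tau(i)})=A_i'$, this is the identity for $b=B_{\tau(i)}$.
\end{proof}

\begin{rema}\label{rem:second}
We obtain a second proof of shortness for $\cB_\bc$, independent of Lemma \ref{lem:graded}. By \eqref{eq:N} and the first formula in \eqref{eq:mu}, the map $\mu_i^L$ lowers the degree by exactly one. As $\cA_1=\sum_{i\notin X}\cH F_i\cH$, it follows that $\cA_1\ast\cA_n\subseteq\cA_{n+1}\oplus\cA_{n-1}$. By induction, $\cA_m$ lies in the span of $\cH$ and the star products of at most $m$ elements of $\cA_1$. Hence $\cA_m\ast\cA_n$ has no component of degree below $n-m$. Theorem \ref{thm:anti} gives $\cA_m\ast\cA_n=s(\cA_n\ast\cA_m)$, so there is no component of degree below $m-n$ either.
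\end{rema}

\end{document}
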